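\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\di}{\partial}

\begin{document}

\title{A spin worldsheet sum whose classical limit is 4-d Euclidean Regge calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local $SU(2)$ lattice gauge theory is constructed on a simplicial spacetime and
written as a sum over spin worldsheets, with the discrete area spectrum of loop
quantization. It is proved that at large spins this sum, localized near a generic
geometry, equals the path integral of length Regge calculus with a smooth measure
that is positive at leading order. The deficit angles need only lie below a bound
which depends on local properties of the lattice, and not on the spins or on the
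number of simplices. In existing spin foam models the allowed curvature tends to
zero as the spins grow at fixed area gap. The construction rests on a rigidity
theorem: on every triangulated 4-manifold, the triangle areas and one suitably
chosen recoupling label per tetrahedron generically force neighbouring simplices,
to first order, to have matching shapes. These labels commute, so they can be
matched with Planck scale precision.
\end{abstract}

\section{Introduction}

A sum over spin worldsheets, now usually called a spin foam model, is meant to
supply the dynamics of loop quantized general relativity (GR). Its histories should
have the discrete areas of the canonical theory, and its classical limit should be
GR. It has proved hard to have both.

Reisenberger \cite{Rei97} showed how a local $SU(2)$ lattice gauge theory becomes a
sum over worldsheets, and proposed such a theory for Euclidean GR. His 4-simplex
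amplitude is that of BF theory, acted on by a Gaussian in five operators that
represent Plebanski's metricity constraint. It is a formal quantization of the
classical model of \cite{Rei96}. As he stressed, he had no proof that its classical
limit is GR.

Of the later models \cite{BC,EPRL,FK}, the EPRL-FK model is the best understood. At
large {\em fixed} spins its amplitudes contain the exponential of the Regge action
\cite{CF,BDFGH,BFH}, and the accompanying unwanted terms can be removed
\cite{Engle,BCG}. The difficulty comes when the spins are summed over. There are more
triangles than edges, and independent variations of the areas require the deficit
angles $\eps$ to vanish, or to take certain accidental values \cite{Bonzom,HK}. This
is the flatness problem. Curved geometries do contribute in the window
\begin{equation}\label{window}
 \gamma\,|\eps|\lesssim j^{-1/2},
\end{equation}
where $j$ is a typical spin and the Immirzi parameter $\gamma$ sets the area gap
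\cite{Han,ADH,HHLQ,Perini}. To keep a given curvature as $j\to\infty$ one must then
send the gap to zero \cite{MP}. Recently Bruno, Don\`a and Sreeram \cite{BDS} showed
that an additional closure constraint makes the EPRL-FK variational principle
equivalent to that of Regge calculus, and proposed a candidate way of putting it into
the amplitude. The present paper is concerned with the discrete sum itself.

The closest earlier work is that of Asante, Dittrich and Haggard \cite{ADH}, from
whom I take the idea of building the amplitude from the Regge phase and wave packets
of intertwiners. Two 4-simplices that agree on the four areas of a common tetrahedron
can still disagree on two parameters of its shape \cite{MW,DS}. These parameters do
not commute \cite{DR}. In \cite{ADH} both are matched with the relative precision
$j^{-1/2}$ of coherent states. This leads to (\ref{window}), which is attributed
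there to the Hilbert space and area spectrum of loop quantization.

Here I show that the Hilbert space and the spectrum do not force (\ref{window}). The
matching conditions on different tetrahedra are redundant, and the redundancy is
large enough that {\em one} parameter per tetrahedron suffices (Theorem
\ref{rigid}). One parameter can be matched with relative precision $j^{-1}$. The
resulting model belongs to the class defined in \cite{Rei97} and has $\gamma=1$. Its
localized worldsheet sum is asymptotic to the Regge path integral for
\[
 |\eps|<\eps_*,
\]
where $\eps_*$ depends neither on $j$ nor on the size of the triangulation (Theorem
\ref{main}). The cell amplitude is new, so this does not settle the classical limit
of Reisenberger's own amplitude.

The lattice geometry is developed in \S\ref{geometry}, which ends with the rigidity
theorem. In \S\ref{model} the model is defined and motivated, its classical limit is
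derived, and examples with curvature are given.

\section{Lattice geometry from the labels of a spin worldsheet}\label{geometry}

\subsection{Local gauge theories and their worldsheet sums}\label{local}

Spacetime is a finite, connected, oriented combinatorial 4-manifold $\Delta$,
possibly with boundary, in which each vertex has at most $D$ neighbours. Edges,
triangles, tetrahedra and 4-simplices are denoted by $e$, $t$, $\tau$ and $\nu$. The
vertices are coloured with the numbers $1,\dots,D+1$ so that neighbours have
different colours. This orders the vertices of each simplex and orients the triangles
and tetrahedra. The 4-simplices take the orientation of $\Delta$. The incidence
numbers are written $[\nu:\tau]$ and $[\tau:t]$.

I treat the exterior as one more cell, $\nu=\infty$, containing the boundary
tetrahedra, with incidence numbers opposite to those of the adjacent 4-simplices.
Every tetrahedron then has two sides, and $\sum_{\nu\supset\tau}[\nu:\tau]=0$.

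A {\em marking} is a choice of one pair of opposite edges in each tetrahedron. Each
face contains exactly one marked edge, so the marking splits the four faces into two
pairs. It therefore defines a recoupling basis of intertwiners, labelled by the spin
$k_\tau$ to which each pair is coupled. Only integer spins will occur, so the
representation matrices $U^{(j)}$ and the orthonormal basis intertwiners can be taken
real.

Following \cite{Rei97}, a connection consists of an element of $SU(2)$ for each pair
$t\subset\tau$. A local theory is given by a gauge invariant amplitude $a_\nu$ for
the connection on the boundary of each 4-simplex. These amplitudes are multiplied
together and integrated over the interior connection, term by term in their spin
network expansions. Write
\begin{equation}\label{cell}
 a_\nu=\sum_{j,k}\ \prod_{t\subset\nu}\sqrt{2j_t+1}\ \ \alpha_\nu(j,k)\,\chi_{j,k},
\end{equation}
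where the $\chi_{j,k}$ are the orthonormal spin network functions, each containing a
further factor $\sqrt{2j_t+1}$ per triangle.

The integrals are all of the form
$\int U^{(j)}_{mn}U^{(j')}_{m'n'}\,dg=\delta_{jj'}\delta_{mm'}\delta_{nn'}/(2j+1)$.
They force the labels of neighbouring cells to agree. An interior triangle lying in
$p$ 4-simplices receives $(2j+1)^p$ from the normalizations, $(2j+1)^{-p}$ from the
integrals, and $2j+1$ from a closed index loop. A boundary triangle has one integral
fewer and no loop, and a factor $\sqrt{2j+1}$ goes into the normalized boundary spin
network. So the amplitude of a boundary spin network is the sum, over the worldsheets
$(j,k)$ that span it, of
\begin{equation}\label{weight}
 w(j,k)=\prod_t(2j_t+1)^{\sigma_t}\prod_\nu\alpha_\nu(j,k),
\end{equation}
with $\sigma_t=1$ in the interior and $\sigma_t=\frac12$ on the boundary.

\subsection{Geometrical interpretation of the labels}\label{labels}

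A {\em metric} $s=(s_e)$ is a set of squared edge lengths that makes each 4-simplex a
non-degenerate Euclidean simplex. It determines areas $A_t$ and interior dihedral
angles $\theta^\nu_t$. In units with $8\pi G\hbar=1$ the Regge action \cite{Regge,HS}
is
\begin{equation}\label{regge}
 S(s)=\sum_tA_t\,\eps_t,\qquad \eps_t=2\pi\sigma_t-\sum_{\nu\supset t}\theta^\nu_t .
\end{equation}
The Regge equations say that $S$ is stationary under variations of the interior
lengths.

The classical counterpart of $j_t$ is $A_t$. (The area eigenvalue $\sqrt{j(j+1)}$
differs from $j$ by less than $\frac12$.) To find that of $k_\tau$, embed $\tau$ in
$\R^3$ preserving orientation. Name its vertices $a,b,c,d$, in a positively oriented
order, so that the marked edges are the vectors $E=b-a$ and $E'=d-c$. The outward area
vectors of the two faces containing $E$ add up to $\vec K=\frac12E\times E'$, and
those of the other two faces add up to $-\vec K$. So $k_\tau$ corresponds to
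$K_\tau=|\vec K|$. Explicitly,
\begin{align*}
 16A_{abc}^2&=4s_{ab}s_{ac}-(s_{ab}+s_{ac}-s_{bc})^2,\\
 16K_\tau^2&=4s_{ab}s_{cd}-(s_{ad}+s_{bc}-s_{ac}-s_{bd})^2 .
\end{align*}
I write $L_\tau$ for the five classical labels $(A_t,K_\tau)$ of a tetrahedron, and
$L$ for the collection of all the labels on $\Delta$.

Two kinds of angle will be needed. The first is the angle $\Phi_\tau\in(0,\pi)$
between $E$ and $E'$. Up to conventions it is the bending angle conjugate to $K_\tau$
\cite{KM}. For the second, direct all edges by the vertex order, and let $u_t$ be the
unit vector from the first vertex of $t$ to the second. Then $\xi_{t\tau}$ is the
angle from $u_t$ to the marked edge of $\tau$ that lies in $t$, measured about the
outward normal $n_t$. Angles of this kind are familiar from twisted geometries
\cite{DR,FS}.

A variation of the squared lengths of a simplex is the same thing as a quadratic form
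$h$, the variation of its flat metric. I use the two descriptions interchangeably.

\begin{lemma}\label{tet}
For a non-degenerate tetrahedron the following hold.

(a) The four areas, together with any two of the three possible functions $K$, are
local coordinates on the space of squared lengths.

(b) The kernel of $dL_\tau$ is spanned by
$h(X,X)=(E\cdot X)(E'\cdot X)-\frac12(E\cdot E')|X|^2$.

(c) There are one-forms $\beta_t$, each depending only on the three lengths of $t$
and their variations, such that
\begin{equation}\label{twist}
 K_\tau\,d\Phi_\tau+\sum_{t\subset\tau}A_t\,d\xi_{t\tau}
 =-\sum_{t\subset\tau}[\tau:t]\,\beta_t .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $G$ be the Gram matrix of the three edges at a vertex. The Gram matrix of the
area vectors of the three faces there is $\frac14(\det G)G^{-1}$, and this depends
diffeomorphically on $G>0$. Its entries are invertible linear combinations of
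$A_1^2,A_2^2,A_3^2$ and the three $K^2$. The claim follows because $A_4^2$ is the sum
of the three $K^2$ minus $A_1^2+A_2^2+A_3^2$.

(b) By (a) the kernel is a line. The relative change in the area of a plane figure is
half the trace of $h$ on its plane. For the given non-zero $h$ and a plane with unit
normal $n$ this trace is $-(E\cdot n)(E'\cdot n)$. It vanishes on the four faces and
on the plane spanned by $E$ and $E'$.

(c) Realize a variation $h$ by the displacement $\delta X=\frac12hX$. The direction
$u$ of an edge in a plane with unit normal $n$ then turns about $n$ at the rate
$\omega_n(u)=\frac12h(n\times u,u)$. If $\hat E_t$ is the direction of the marked
edge in $t$, then $\delta\xi_{t\tau}=\omega_{n_t}(\hat E_t)-\omega_{n_t}(u_t)$.
Adding the area vectors in pairs gives
\[
 \sum_tA_t\,\omega_{n_t}(\hat E_t)
 =K_\tau\big(\omega_{\hat K}(\hat E)-\omega_{\hat K}(\hat E')\big)
 =-K_\tau\,\delta\Phi_\tau .
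\]
The left side of (\ref{twist}) is therefore $-\sum_tA_t\,\omega_{n_t}(u_t)$. This has
the stated form with $\beta_t(h)=\frac12A_t\,h(u_t^\perp,u_t)$, where $\perp$ is a
positive quarter turn in the oriented triangle $t$.
\end{proof}

Let $\cal U$ be the set of Euclidean 4-simplices at which the Jacobian of the ten
areas with respect to the ten squared lengths is non-zero. It contains the
equilateral simplex. There the Jacobian matrix is proportional to the adjacency
matrix of the Petersen graph, whose eigenvalues are $3$, $1$ and $-2$. Several
members of $\cal U$ can have the same areas \cite{AB}, but the five labels $K_\tau$
generically tell them apart.

\begin{lemma}\label{unique}
For any marking of a 4-simplex there is a non-zero polynomial $Q_\nu(s)$ with the
following property. If $Q_\nu(s)\neq0$, then $s\in\cal U$, and no other member of
$\cal U$ has the same fifteen labels as $s$.
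\end{lemma}

\begin{proof}
Fix an edge $e$. The two tetrahedra not containing $e$ share a triangle $t$. Together
they have nine labels, which are functions of the nine squared lengths other than
$s_e$. The Jacobian $J_e$ of these nine functions is non-zero exactly when the two
forms of Lemma \ref{tet}(b) have linearly independent restrictions to $t$.

If $E$ is the marked edge lying in $t$, the restriction is the traceless part of
$(E\cdot X)(\pi E'\cdot X)$, where $\pi$ projects onto the plane of $t$. It is linear
in $\pi E'$ and vanishes only for $\pi E'=0$. As the apex of the tetrahedron moves,
$\pi E'$ takes every value, so the restriction runs over all traceless forms. The two
apexes move independently. Hence $J_e$ is not identically zero, and being analytic it
is non-zero on a dense open set.

The set of $s\in\cal U$ that share their labels with another member of $\cal U$ is
semialgebraic. It suffices to show that it has no interior, since it then lies in an
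algebraic hypersurface \cite{BCR}. Suppose it has interior. By semialgebraic
selection \cite{BCR} there is, on some open box, a smooth map $F$ into $\cal U$ which
preserves the labels and has no fixed point. It is a local diffeomorphism because it
preserves the areas. So after shrinking the box all the $J_e$ are non-zero at $F(s)$.

Varying $s_e$ alone leaves the nine labels fixed, and so leaves fixed the nine
components of $F$ other than $F_e$. Thus each $F_e$ is a function of $s_e$ only. On a
triangle with sides $1,2,3$ the map $F$ preserves
$16A^2=2(s_1s_2+s_2s_3+s_3s_1)-s_1^2-s_2^2-s_3^2$. The mixed second derivatives give
$F_1'F_2'=F_2'F_3'=F_3'F_1'=1$, so the $F_i'$ share a value $\pm1$. The first
derivatives then give $F_i=\pm s_i$. Positivity makes $F$ the identity, a
contradiction.
\end{proof}

\subsection{One label per tetrahedron suffices}\label{rigidity}

Give each 4-simplex its own variation $\delta s^\nu$ of its ten squared lengths, and
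put $\delta s^\infty=0$. The {\em mismatch} at $\tau$ is
\begin{equation}\label{mismatch}
 m_\tau=\sum_{\nu\supset\tau}[\nu:\tau]\,\delta s^\nu|_\tau\ \in\R^6 .
\end{equation}
Since the boundary of a boundary vanishes,
\begin{equation}\label{cycle}
 \sum_{\tau\supset t}[\tau:t]\,m_\tau|_t=0\qquad\mbox{for every triangle }t.
\end{equation}
Agreement of the labels across $\tau$ means $dL_\tau(m_\tau)=0$, which leaves one
component of $m_\tau$ free. The aim is to eliminate it with (\ref{cycle}), working
one vertex at a time.

Let $T_v$ be the set of tetrahedra whose first vertex is $v$. On families
$m=(m_\tau)_{\tau\in T_v}$ define the linear map
\[
 {\cal R}_v(s)\,m=\Big(\ \big(dL_\tau(m_\tau)\big)_{\tau\in T_v}\ ,\
 \Big(\sum_{\tau\in T_v,\ \tau\supset t}[\tau:t]\,m_\tau|_t\Big)_{t\ni v}\ \Big).
\]
From here on $|\cdot|$ applied to a list of components is the sum of their absolute
values. The {\em stiffness} $\rho(s)$ is the largest number such that
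$|{\cal R}_v(s)m|\geq\rho(s)|m|$ for all $v$ and $m$. It is continuous and scale
invariant, and it is a minimum of quantities that each involve only the star of one
vertex.

\begin{lemma}\label{estimate}
If $\rho=\rho(s)>0$, every solution of (\ref{cycle}) satisfies
\[
 \sum_\tau|m_\tau|\leq\tfrac13(1+3/\rho)^{D+1}\sum_\tau|dL_\tau(m_\tau)| .
\]
\end{lemma}

\begin{proof}
Let $B=\sum_\tau|dL_\tau(m_\tau)|$. Let $X_i$ be the sum of $|m_\tau|$ over the
tetrahedra whose first vertex has colour at most $i$, so that $X_0=0$. Suppose $v$
has colour $i$ and $t\ni v$. By (\ref{cycle}), the $t$ component of ${\cal R}_vm$ is
minus a sum over tetrahedra whose first vertex has a lower colour. Each such
tetrahedron has at most one vertex of colour $i$, and three faces through it. Summing
over the vertices of colour $i$ gives $\rho(X_i-X_{i-1})\leq B+3X_{i-1}$.
Equivalently, $X_i+B/3\leq(1+3/\rho)(X_{i-1}+B/3)$. Iterating gives the result.
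\end{proof}

Call a metric {\em regular} if $\rho(s)>0$ and $Q_\nu(s)\neq0$ for every 4-simplex.

\begin{theorem}\label{rigid}
Every triangulation $\Delta$ has a marking, and a polynomial $Q(s)$, such that all
metrics with $Q(s)\neq0$ are regular. The polynomial does not vanish identically,
even on the configurations $s_{ab}=|\bx_a-\bx_b|^2$ obtained by placing the vertices
in $\R^4$. The marking of $T_v$ can be chosen by inspecting $T_v$ alone.
\end{theorem}

The last assertion about $Q$ matters because solutions of the Regge equations with
small curvature lie near flat metrics.

\begin{proof}
Fix $v$. For $\Sigma\subset T_v$ let $W(\Sigma)$ be the space of families $m$ which
vanish outside $\Sigma$, preserve the four areas of each tetrahedron, and make the
triangle components of ${\cal R}_vm$ vanish. This space does not depend on the
marking. The main step is to find positions for the vertices at which the tetrahedra
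of $T_v$ are non-degenerate and
\begin{equation}\label{hall}
 \dim W(\Sigma)\leq\#\Sigma\qquad\mbox{for all }\Sigma\subset T_v .
\end{equation}

{\em A limiting configuration.} Put the vertices $a\neq v$ at points
$\bx_a=(p_a,q_a,0,0)$, with no three collinear and all the $q_a$ distinct. Put $v$ at
$(R,0,R,0)$ with $R$ large. The tetrahedra of $T_v$ are then non-degenerate. The
4-simplices are degenerate, but they do not enter ${\cal R}_v$.

The area of the triangle $vab$ is preserved when
\[
 (s_{vb}+s_{ab}-s_{va})\,m_{va}+(s_{va}+s_{ab}-s_{vb})\,m_{vb}
 +(s_{va}+s_{vb}-s_{ab})\,m_{ab}=0 .
\]
Here $s_{va}=2R^2-2Rp_a+O(1)$. In each tetrahedron set $m_{va}=2Rf_a$, and divide the
equation by $4R^2$. As $R\to\infty$ it tends to
\[
 m_{ab}=-(p_a-p_b)(f_a-f_b).
\]
Let $f$ be the affine function on the plane with values $f_a,f_b,f_c$ at the vertices
of the face opposite $v$. On that face $m$ is then the quadratic form $-dp\,df$. It
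preserves the area exactly when it is traceless, that is, when $\di f/\di p=0$. So in
the limit the area preserving variations of $\tau$ are given by
\[
 f_a=\kappa_\tau+\kappa'_\tau\,q_a
\]
with two free constants.

The $va$ and $vb$ components of the condition at the triangle $vab$ now read
$\sum_\tau[\tau:vab](\kappa_\tau+\kappa'_\tau q)=0$ for $q=q_a$ and for $q=q_b$. Let
$\Sigma'$ be the complex formed by the faces opposite $v$ of the tetrahedra in
$\Sigma$. Since $q_a\neq q_b$, the conditions say that $\kappa$ and $\kappa'$ are
both 2-cycles of $\Sigma'$. The limiting linear system thus has a solution space of
dimension at most $2b_2$, where $b_2$ is the second Betti number of $\Sigma'$. The
rank of a matrix cannot drop under a small perturbation. Hence
$\dim W(\Sigma)\leq2b_2$ for all large $R$.

{\em A topological bound.} The complex $\Sigma'$ lies in the link of $v$. This is a
3-sphere, or a 3-ball which we complete to a 3-sphere by coning off its boundary. By
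Alexander duality the complement of $\Sigma'$ has $b_2+1$ components. If $b_2\geq1$,
the mod 2 boundary of each component is a non-zero 2-cycle in $\Sigma'$, and so has
at least four triangles. A triangle borders at most two components. Therefore
$4(b_2+1)\leq2\,\#\Sigma$. In all cases $2b_2\leq\#\Sigma$, and (\ref{hall}) holds
for large $R$.

{\em Choice of marking.} I use Rado's theorem in the following form
\cite{Rado,Perfect}. Given finitely many non-empty finite sets $C_\tau$ of vectors,
one can choose a vector from each so that the chosen vectors span at least $r$
dimensions, provided that $\bigcup_{\tau\notin\Sigma}C_\tau$ spans at least
$r-\#\Sigma$ dimensions for every set $\Sigma$ of indices.

Take $r=\dim W(T_v)$. Let $C_\tau$ consist of the three linear functions
$m\mapsto dK_\tau(m_\tau)$ on $W(T_v)$, one for each way of marking $\tau$. By Lemma
\ref{tet}(a), the common kernel of the $C_\tau$ with $\tau\notin\Sigma$ is
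$W(\Sigma)$. So these functions span $r-\dim W(\Sigma)\geq r-\#\Sigma$ dimensions.
Rado's theorem gives a marking of $T_v$ whose functions $dK_\tau$ have no common
kernel in $W(T_v)$. For this marking ${\cal R}_v$ is injective at the chosen
configuration.

Replacing the labels by their squares only rescales rows of ${\cal R}_v$, and makes
its entries polynomials in $s$. Some maximal minor $Q_v(s)$ is non-zero at the chosen
configuration. The sets $T_v$ partition the tetrahedra, so the markings combine into
a marking of $\Delta$. Put $Q=\prod_vQ_v\prod_\nu Q_\nu$, omitting empty $T_v$. Each
factor is a non-zero polynomial in the vertex positions, and therefore so is $Q$.
\end{proof}

\section{A model of Euclidean quantum GR and its classical limit}\label{model}

\subsection{The model}

Give $\Delta$ a marking as in Theorem \ref{rigid}. The model involves two fixed
functions.

The first is a smooth weight $\mu\geq0$ on the shapes of a 4-simplex. It is invariant
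under scaling and under permutations of the vertices. Its support lies in $\cal U$
and is compact modulo scaling, but can otherwise be as large as one likes. On $\cal
U$ the areas are local coordinates. Let $\Lambda$ be the maximum of
$1+\sum_{\tau\subset\nu}|\di K_\tau/\di A_t|$ over the support of $\mu$, all
triangles $t$ and all markings.

The second is the profile of a wave packet,
\begin{equation}\label{profile}
 f(u)=\int\hat f(p)\,e^{ipu}\,dp,\qquad (1+D\Lambda)\,\delta<\pi .
\end{equation}
Here $\hat f$ is smooth and even, positive for $|p|<\delta$, and zero elsewhere. So
$f$ is real and rapidly decreasing, and its width does not depend on the spins.

To a tetrahedron with squared lengths $s$ and spins $j$ on its faces, assign the
intertwiner with components
\begin{equation}\label{packet}
 \iota^{\pm}_\tau(k\,|\,j,s)=f\big(k-K_\tau(s)\big)\,
 \exp\Big[\pm i\Big(k\,\Phi_\tau(s)+\sum_{t\subset\tau}j_t\,\xi_{t\tau}(s)\Big)\Big]
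\end{equation}
in the recoupling basis. The cell amplitude is (\ref{cell}), summed over integer
spins, with
\begin{equation}\label{amplitude}
 \alpha_\nu(j,k)=\sum_{s\in{\cal U}:\ A(s)=j}\mu(s)\ e^{-i\sum_tj_t\theta^\nu_t(s)}
 \prod_{\tau\subset\nu}\iota_\tau^{[\nu:\tau]}(k_\tau\,|\,j,s).
\end{equation}

The sum runs over non-singular solutions of ten quadratic equations, so it has at
most $2^{10}$ terms by B\'ezout's theorem. Thus $\alpha_\nu$ is bounded and $a_\nu$
is a gauge invariant distribution. The ratios of the areas within a 4-simplex are
bounded on the support of $\mu$. So if $\di\Delta$ is not empty, only finitely many
worldsheets contribute to the amplitude of a given boundary spin network.

\subsection{Motivation of the model}

Nothing in this subsection is used in the proofs. At large spins the BF amplitude of
a 4-simplex is supported on a fifteen parameter family of ``vector geometries''
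\cite{BFH}. The five metricity constraints of \cite{Rei97,Rei96} are meant to cut
this down to the ten parameter family of Euclidean simplices. On that family the BF
amplitude is asymptotically a sum of two terms, each carrying a Regge phase
\cite{BFH}.

The amplitude (\ref{amplitude}) keeps one of these phases. In place of the five
non-commuting metricity operators it imposes the five conditions $k_\tau=K_\tau(j)$.
These involve only commuting labels, so they can hold to within a fixed number of
quanta.

The packet (\ref{packet}) is a squeezed state. It fixes $K_\tau$ to within about
$1/\delta$ Planck areas, and the conjugate angle $\Phi_\tau$ only to within about
$\delta$, in agreement with the uncertainty principle. The missing information about
$\Phi_\tau$ is supplied by the neighbouring tetrahedra, through Theorem \ref{rigid}.

The Fourier variable $p$ in (\ref{profile}) acts as a Lagrange multiplier. To sustain
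a deficit angle $\eps$ the multipliers must be of order $\eps$. A coherent state has
width $j^{1/2}$ in $k$ and offers multipliers only of order $j^{-1/2}$, which is the
origin of (\ref{window}). Here their range is independent of $j$.

\subsection{The classical limit of the worldsheet sum}

Fix a metric $s^0$, with areas $A^0_t$ and angles $\eps^0_t$. The classical limit is
taken by scaling it to $\lam s^0$ with $\lam\to\infty$, the Planck area and the model
being held fixed. On the boundary I use a packet peaked on the intrinsic and
extrinsic geometry of $\lam s^0$, in the manner of \cite{Rovelli}:
\[
 \Psi_\lam=\prod_{t\subset\di\Delta}(-1)^{j_t}f(j_t-\lam A^0_t)\,
 e^{-i\eps^0_t(j_t-\lam A^0_t)}
 \prod_{\tau\subset\di\Delta}\iota^{[\infty:\tau]}_\tau(k_\tau\,|\,j,\lam s^0).
\]
For a smooth, compactly supported function $\phi$ of the labels define
\begin{equation}\label{sum}
 Z_\lam[\phi]=\sum_{j,k}\phi(j/\lam,k/\lam)\,\Psi_\lam(j,k)\,w(j,k).
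\end{equation}
All spins and intertwiner labels are summed over independently. The function $\phi$
selects a neighbourhood of a geometry, and can also include an observable.

Let $x\in\R^n$ be the squared lengths of the interior edges. Write $S(x)$ and $L(x)$
for the action and labels of the metric with these interior lengths and the boundary
lengths of $s^0$. Let $x^0$ correspond to $s^0$ itself, and put
$N=n+\sum_t\sigma_t$.

\begin{theorem}\label{main}
For each $\rho_0>0$ there is an $\eps_*>0$, depending only on $\rho_0$, $D$, $\mu$
and $\delta$, with the following property. Let $s^0$ be a regular metric on any
$\Delta$, with $\rho(s^0)\geq\rho_0$, with $\mu>0$ on each of its 4-simplices, and
with $|\eps^0_t|<\eps_*$ on each interior triangle. Then for every sufficiently small
neighbourhood $X$ of $x^0$ there is a neighbourhood $V$ of $L(s^0)$ such that, for
all $\phi\in C^\infty_c(V)$,
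\begin{equation}\label{result}
 Z_\lam[\phi]=\lam^N\int_Xu_\phi(x,1/\lam)\,e^{i\lam S(x)}\,d^nx+O(\lam^{-\infty}).
\end{equation}
The function $u_\phi$ is smooth and compactly supported on $X\times[0,1]$, and
\[
 u_\phi(x,0)=\phi(L(x))\,{\cal M}(x),
\]
where $\cal M$ is smooth, strictly positive and independent of $\phi$.
\end{theorem}

As usual $O(\lam^{-\infty})$ means smaller than every inverse power of $\lam$. The
phase in (\ref{result}) is exactly the Regge action, and only lengths are integrated
over. The method of stationary phase \cite{Hormander} gives two consequences, for $V$
small enough.

If $s^0$ does not satisfy the Regge equations, then $Z_\lam[\phi]=O(\lam^{-\infty})$.

If $s^0$ satisfies them, and the Hessian $S''$ in the interior lengths is
non-degenerate with signature ${\rm sig}$, then
\begin{equation}\label{saddle}
 Z_\lam[\phi]=\lam^{N-n/2}\,\frac{(2\pi)^{n/2}e^{i\pi\,{\rm sig}/4}}{|\det S''|^{1/2}}\,
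 e^{i\lam S(s^0)}\Big({\cal M}(x^0)\,\phi(L(s^0))+O(\lam^{-1})\Big).
\end{equation}
Thus curved solutions contribute at the same order as flat ones. Moreover, if
$\phi(L(s^0))\neq0$, then $Z_\lam[{\cal O}\phi]/Z_\lam[\phi]$ tends to the classical
value ${\cal O}(L(s^0))$ for every smooth observable $\cal O$.

\subsection{The summation over labels}

This subsection proves Theorem \ref{main}. Write $y=(y_t,y_\tau)=(j_t,k_\tau)/\lam$
and $y^0=L(s^0)$, and let $N_L$ be the number of labels. The neighbourhoods will be
shrunk finitely many times. The labels $y^0$ satisfy the triangle inequalities of the
recoupling basis strictly, so all integer labels with $y\in V$ are admissible.

\medskip\noindent{\em Step 1: only one term of (\ref{amplitude}) matters.}
Near $y^0$ the inverse function theorem gives, for each $\nu$, a smooth solution
$s^\nu(y)$ of $A_t(s)=y_t$ $(t\subset\nu)$ close to $s^0|_\nu$. For $V$ small, any
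other solution $s'$ in the support of $\mu$ has $\max_\tau|K_\tau(s')-y_\tau|$
bounded below by a positive constant.

Indeed, otherwise a sequence of such solutions would converge, by compactness, to a
member of $\cal U$ with the same fifteen labels as $s^0|_\nu$. By regularity the
limit would be $s^0|_\nu$. This contradicts the local uniqueness of $s^\nu(y)$.

Each term containing another solution therefore has a factor $f$ whose argument is of
order $\lam$. The number of terms and the remaining factors grow only polynomially,
so together these terms are $O(\lam^{-\infty})$.

Put $s^\infty=s^0|_{\di\Delta}$, and let $c=(c_r)$ be the list of the functions
\[
 c_{\nu\tau}=y_\tau-K_\tau(s^\nu)\quad(\tau\subset\nu,\ \nu=\infty\mbox{ included}),
 \qquad c_t=y_t-A^0_t\quad(t\subset\di\Delta).
\]
Write ${\cal F}(c)=\prod_rf(c_r)$. Because $e^{2\pi ij_t}=1$, the remaining terms are
\begin{equation}\label{reduced}
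 \lam^{\sum_t\sigma_t}\sum_{\lam y\in{\bf Z}^{N_L}}
 \psi(y,1/\lam)\,e^{i\lam P(y)}\,{\cal F}(\lam c(y)),
\end{equation}
where $\psi(y,\hbar)=\phi(y)\prod_t(2y_t+\hbar)^{\sigma_t}\prod_\nu\mu(s^\nu)$ and
\begin{align*}
 P(y)={}&\sum_ty_t\Big(2\pi\sigma_t-\sum_{\nu\supset t}\theta^\nu_t(s^\nu)\Big)
 -\sum_{t\subset\di\Delta}\eps^0_t\,(y_t-A^0_t)\\
 &+\sum_\tau\sum_{\nu\supset\tau}[\nu:\tau]
 \Big(y_\tau\Phi_\tau(s^\nu)+\sum_{t\subset\tau}y_t\,\xi_{t\tau}(s^\nu)\Big).
\end{align*}
The exterior cell is included in the second line only. The same smooth branch of
$\xi_{t\tau}$ is used on the two sides of $\tau$.

\medskip\noindent{\em Step 2: the phase.}
At $y=L(x)$ all the $s^\nu$ are restrictions of a single metric. So $c=0$, the second
line of $P$ cancels, and $P=S(x)$.

Now differentiate at $y^0$ in an arbitrary direction $\eta$. Let
$\delta s^\nu=ds^\nu(\eta)$, with mismatches (\ref{mismatch}). In the first line of
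$P$ the variations of the dihedral angles drop out, by Schl\"afli's identity
$\sum_{t\subset\nu}A_t\,d\theta^\nu_t=0$. In the second line the variations of the
explicit factors $y$ cancel between the two sides of each tetrahedron. By
(\ref{twist}) what is left of that line is
$-\sum_t\beta_t\big(\sum_\tau[\tau:t]\,m_\tau|_t\big)$, which vanishes by
(\ref{cycle}). Hence
\begin{equation}\label{dP}
 dP(y^0)=\sum_{t\ {\rm interior}}\eps^0_t\,dy_t .
\end{equation}

\medskip\noindent{\em Step 3: the sum is an integral.}
By Poisson summation, the sum in (\ref{reduced}) equals
\[
 \lam^{N_L}\sum_{z\in{\bf Z}^{N_L}}\int dp\ \prod_r\hat f(p_r)
 \int dy\ \psi\ e^{i\lam(P+p\cdot c-2\pi z\cdot y)} .
\]
We shall choose $\eps_*\leq\pi$. A triangle lies in fewer than $D$ 4-simplices. So at
$y^0$, for $|p_r|\leq\delta$, equations (\ref{dP}) and (\ref{profile}) give
\[
 \Big|\frac{\di(P+p\cdot c)}{\di y_t}\Big|\leq\pi+(1+D\Lambda)\delta<2\pi,\qquad
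 \Big|\frac{\di(P+p\cdot c)}{\di y_\tau}\Big|\leq2\delta<2\pi .
\]
For $V$ small, these derivatives stay below $2\pi-b$ on $V$, for some $b>0$. If
$z\neq0$, the derivative of the total phase along the largest component of $z$ then
has modulus at least $b\|z\|_\infty$. Repeated integration by parts bounds the term
by $C_l(\lam\|z\|_\infty)^{-l}$ for every $l$. So the terms with $z\neq0$ add up to
$O(\lam^{-\infty})$, and
\begin{equation}\label{integral}
 Z_\lam[\phi]=\lam^{N_L+\sum_t\sigma_t}\int dy\ \psi(y,1/\lam)\,
 e^{i\lam P(y)}\,{\cal F}(\lam c(y))+O(\lam^{-\infty}).
\end{equation}

\medskip\noindent{\em Step 4: the constraints control the non-metric directions.}
For each interior edge $e$ choose a 4-simplex $\nu(e)$ containing it. At $y^0$ the
map $\eta\mapsto(\delta s^{\nu(e)}_e)_e$ is a left inverse of $\di L/\di x$. Its
kernel $Y$ is therefore a complement to the image of $\di L/\di x$. I claim that
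\begin{equation}\label{coercive}
 |\eta|\leq C\,|dc(\eta)|\qquad\mbox{for all }\eta\in Y,
\end{equation}
with $C$ depending only on $\rho_0$, $D$ and $\mu$.

The $K$ component of $dL_\tau(m_\tau)$ is $-\sum_\nu[\nu:\tau]\,dc_{\nu\tau}(\eta)$.
Its area components are zero if $\tau$ is interior, and are $\pm dc_t(\eta)$ if
$\tau$ is on the boundary. Thus $\sum_\tau|dL_\tau(m_\tau)|\leq2|dc(\eta)|$. Lemma
\ref{estimate} now bounds $\sum_\tau|m_\tau|$ by a constant times $|dc(\eta)|$.

The link of an edge $e$ is a sphere or a disk. So any $\nu\supset e$ can be joined,
through distinct tetrahedra containing $e$, to $\nu(e)$ if $e$ is interior and to
$\infty$ if it is not. At the end of this path the variation of $s_e$ is zero. Hence
$|\delta s^\nu_e|\leq\sum_{\tau\supset e}|m_{\tau,e}|$. An edge lies in at most $D^3$
4-simplices, so $\sum_\nu|\delta s^\nu|\leq D^3\sum_\tau|m_\tau|$.

Finally, $\eta_t=dA_t(\delta s^\nu)$ and
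$\eta_\tau=dK_\tau(\delta s^\nu)+dc_{\nu\tau}(\eta)$. The differentials $dA_t$ and
$dK_\tau$ are scale invariant, and so are bounded on the support of $\mu$. This
proves (\ref{coercive}).

\medskip\noindent{\em Step 5: integration over the non-metric directions.}
Near $y^0$ use coordinates $(x,\eta)$, with $y=L(x)+\eta$, $x\in X$, and $\eta$ in a
small ball of $Y$. Take $V$ inside this chart, and let $J(x)>0$ be the Jacobian. By
Step 2 and Taylor's formula,
\[
 c=M(x,\eta)\,\eta,\qquad P=S(x)+q(x,\eta)\cdot\eta,
\]
with $M$ and $q$ smooth. At $(x^0,0)$ they are the restrictions of $dc$ and $dP$ to
$Y$. By (\ref{coercive}) the chart can be taken so small that
$|M\zeta|\geq|\zeta|/2C$ throughout it, for all $\zeta\in Y$.

Substitute $\eta=\zeta/\lam$ in (\ref{integral}). Since $\dim Y=N_L-n$, this gives
(\ref{result}) with
\[
 u_\phi(x,\hbar)=J(x)\int_Yd\zeta\ \psi\big(L(x)+\hbar\zeta,\hbar\big)\,
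 e^{iq(x,\hbar\zeta)\cdot\zeta}\,{\cal F}\big(M(x,\hbar\zeta)\,\zeta\big).
\]
The integrand is extended by zero outside the chart. It and all its derivatives in
$x$ and $\hbar$ decrease rapidly in $\zeta$, uniformly for $0\leq\hbar\leq1$. So
$u_\phi$ is smooth up to $\hbar=0$. There Fourier inversion gives
$u_\phi(x,0)=\phi(L(x)){\cal M}(x)$, with
\begin{equation}\label{measure}
 {\cal M}=(2\pi)^{N_L-n}\,J\,\prod_t(2A_t)^{\sigma_t}\prod_\nu\mu(s^\nu)
 \int dp\ \prod_r\hat f(p_r)\ \delta_Y\big(q+M^{T}p\big).
\end{equation}
Here $q$ and $M$ are evaluated at $(x,0)$, and $\delta_Y$ is the Dirac distribution
on the dual of $Y$.

Since $M^T$ is onto, (\ref{measure}) is the integral of a non-negative function over
an affine subspace. It is positive if $q+M^Tp=0$ has a solution with all
$|p_r|<\delta$. At $x^0$, (\ref{dP}) and (\ref{coercive}) give
\[
 |q\cdot\zeta|\leq C\max_{t\ {\rm interior}}|\eps^0_t|\ |M\zeta| .
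\]
By the Hahn--Banach theorem, the linear function $M\zeta\mapsto-q\cdot\zeta$ extends
to a vector $p$ with $\max_r|p_r|\leq C\max_{t\ {\rm interior}}|\eps^0_t|$. So with
\[
 \eps_*=\min(\pi,\delta/C)
\]
we have ${\cal M}(x^0)>0$. By continuity ${\cal M}>0$ on $X$ if $X$ is small enough.
This completes the proof. \hfill$\Box$

\subsection{Curved solutions}

Take any triangulated region of $\R^4$ and move its vertices slightly into general
position. By Theorem \ref{rigid} the resulting flat metric is regular. Choose $\mu$
positive on its 4-simplices. The hypotheses of Theorem \ref{main} then hold on an
open set of metrics around it, and this set does not depend on $\lam$. Here are three
cases.

\medskip\noindent{\em Three 4-simplices around a triangle.}
This is the standard test of the flatness problem \cite{HK,ADH}. There is no interior
edge, so every metric is a solution. By (\ref{result}), $Z_\lam[\phi]$ is asymptotic
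to $\lam^Ne^{i\lam S(s^0)}\phi(L(s^0)){\cal M}$, with ${\cal M}>0$, for an open range
of deficit angles.

\medskip\noindent{\em Eight 4-simplices around an edge.}
Join the edge from $(-\frac12,0,0,0)$ to $(\frac12,0,0,0)$ to the faces of the
octahedron whose vertices are the unit vectors $\pm{\bf e}_2,\pm{\bf e}_3,\pm{\bf
e}_4$. There are 25 edges, one of them interior, with $x=1$. If $x$ is varied with
the boundary fixed, each of the six interior triangles has
\[
 16A^2=x(5-x),\qquad \eps=2\pi-4\theta,\qquad \cos\theta=\frac{1-x}{6-2x}.
\]
By Schl\"afli's identity $S''=6A'\eps'$ at $x=1$, and this is not zero. The Hessian
remains non-zero when the vertices are moved slightly into general position.

Near that flat metric the solutions form a manifold of dimension 24, by the implicit
function theorem. A metric with no deficit angles develops into $\R^4$, so the flat
metrics depend on only $8\cdot4-10=22$ parameters. Almost all the nearby solutions
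are therefore curved, and (\ref{saddle}) applies to them with a non-zero coefficient.

\medskip\noindent{\em Hypercubic lattices of any size.}
Divide each cube of ${\bf Z}^4$ into 24 simplices in the standard way, so that
$D=30$. Colour the vertices by the sum of their coordinates modulo 5. Displace them
by small amounts, periodic with period 5 in each direction, and choose the marking
with the same periodicity.

The vertices of any one star have independent displacements. Only finitely many stars
occur up to translation. So for generic displacements all the $Q_v$ and $Q_\nu$ are
non-zero and the stiffness is positive. The lower bound on ${\cal R}_v$ is inherited
by subsets of $T_v$, and hence holds on every finite box. The same $\mu$, $\delta$
and $\eps_*$ therefore serve for boxes of every size, for all metrics in a fixed
uniform neighbourhood of this one.

\subsection{What has not been shown}

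Theorem \ref{main} concerns the sum near one regular geometry. It does not exclude
contributions to the unrestricted sum from distant configurations, in which the
labels match but the shapes do not. It takes $\lam\to\infty$ on a given
triangulation. Although $\eps_*$ is uniform in the size of the lattice, the
neighbourhood $V$ and the error terms are not claimed to be, so no continuum limit
has been constructed. The bound on $\eps_*$ obtained from the proof is small, and I
have not tried to optimize it.

As in \cite{Rei97}, the signature is Euclidean and the weights oscillate. As in
\cite{ADH}, the Regge phase of a single simplex is an input. What has been proved is
that summing over the discrete labels of the worldsheet then yields the dynamics of
Regge calculus, curvature included, with the area gap held fixed. Whether the marking
can be dispensed with, for instance by matching the volumes of the tetrahedra,
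remains open.

\end{document}
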